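\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\eps}{\varepsilon}

\title[A Nash theorem for foliations]{A Nash theorem for foliations and its applications to extrinsic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a smooth isometric embedding theorem for foliations and distributions. If the normal bundle of a foliation of a closed Riemannian manifold has sufficiently many independent sections, then every leafwise metric larger than the induced one becomes the induced metric after a $C^0$--small smooth isotopy. The ambient metric is arbitrary and is kept fixed. In particular, the rigidity expressed by the integral formulas of Asimov and of Brito, Langevin and Rosenberg disappears for such foliations. We also show that the assumption on the normal bundle cannot be replaced by any lower bound on the codimension.
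\end{abstract}

\maketitle

\section{Introduction}

Much of the extrinsic geometry of foliations grows out of one question: given a closed Riemannian manifold $(M,g)$, which geometries can the leaves of its foliations have? For a single submanifold of large codimension the answer is due to Nash \cite{N2}, and there is no restriction. The leaves of a foliation, however, must be disjoint and must fill $M$. This global condition produces restrictions, which usually take the form of integral formulas.

The picture is clearest in codimension one. Reeb \cite{Ree} observed that the mean curvature of the leaves has integral zero. Asimov \cite{As} and Brito, Langevin and Rosenberg \cite{BLR} showed that, on a closed space form $M^{p+1}$ of curvature $\kappa$, the integral of each higher order mean curvature $S_r$ is the same for all transversely oriented foliations. For example,
\begin{equation}\label{eq:BLR}
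2\int_M S_2=p\,\kappa\,{\rm vol}(M).
\end{equation}
By the Gauss equation this determines the average scalar curvature of the leaves. Thus neither a flat torus nor a round sphere can be foliated by hypersurfaces of negative scalar curvature.

Formulas valid in any codimension were found by Walczak \cite{Wal}, by Brito and Naveira \cite{BN}, and by Andrzejewski, Koz\l owski and Niedzia\l omski \cite{AKN}, who introduced the generalized Newton transformation for this purpose. One of the motivations given in \cite{AKN} is the search for obstructions to foliations with leaves of a prescribed geometry. In higher codimension the formulas also involve the geometry of the orthogonal distribution, and an analogue of \eqref{eq:BLR} is obtained when that distribution is totally geodesic. One may therefore ask whether any restriction on the leaves alone survives.

We show that, under a topological assumption, no restriction on the intrinsic geometry of the leaves survives, apart from scale. Let $\F$ be a $p$--dimensional foliation and suppose for the moment that $T\F$ is trivial. Assume that the normal bundle has $\frac12(p+4)(p+5)$ independent sections. Then for {\it every} smooth leafwise metric $h>g|_{T\F}$ there is a smooth diffeomorphism $\Phi$ of $M$, isotopic and $C^0$--close to the identity, such that
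\begin{equation*}
(\Phi^{\ast}g)|_{T\F}=h
\end{equation*}
(Theorem \ref{Thm-main}). In other words, the leaves of the foliation $\Phi(\F)$ of $(M,g)$ are isometric to the leaves of $(\F,h)$. Integrability is not used, so the theorem holds for distributions as well. The codimension required is asymptotically optimal as $p\to\infty$.

This is not a parametric form of the classical theorem. The family of embeddings has to be a diffeomorphism, and the number of its parameters equals the codimension, so general position gives no help however large the codimension is. In fact, without the assumption on the normal bundle the statement fails in arbitrarily large codimension (Theorem \ref{Thm-obstruction}). The closest results known to us concern maps isometric along a distribution, a notion going back to Gromov \cite{Gr}. D'Ambra, De Leo and Loi \cite{DDL} studied smooth maps of this kind into Euclidean spaces and the corresponding notion of freeness, and Datta \cite{Da} proved a Nash--Kuiper theorem for them in the class $C^1$. These results do not produce smooth diffeomorphisms.

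Section 2 contains the two ingredients of the construction: a periodic isometric map $\Psi$ between Euclidean spaces, and a map $\psi$ on $M$ which is almost isometric along the distribution and has almost zero derivative across it. The latter is built from the twists of Nash \cite{N1}. In Section 3 we displace the points of $M$ in normal directions by $\lambda^{-1}\Psi(\lambda\psi)$. The main point is that the differential of the resulting map is almost unipotent, however much the leaves are stretched. Moreover, at the scale $\lambda^{-1}$ this map is uniformly free along the distribution. This allows us to remove the remaining error in Section 4, where we adapt the method of G\"unther \cite{Gu}. The main theorem is proved in Section 5.

Section 6 is devoted to consequences. For foliations satisfying our assumptions, the values of the left hand side of \eqref{eq:BLR} on a single isotopy class are dense in $\R$ if $p\geq2$ (Corollary \ref{Cor-total}). If $p\geq 3$, the scalar curvature of the leaves can be made to approximate any function smaller than the initial one (Corollary \ref{Cor-scal}). We also obtain fibrations of unit spheres by round $3$--spheres of any radius greater than one, and fibrations on which $S_2$ is an arbitrary negative constant. Our method says nothing about the existence of minimal or totally umbilical foliations, nor about small codimensions. Two analytic lemmas are proved in the Appendix.

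In what follows $M$ is closed and connected, all objects are smooth unless stated otherwise, $D$ is a distribution of dimension $p$ and codimension $q$, and $n=p+q$. For a linear map $A$ with values in a Euclidean space, $\la A,A\ra$ denotes the bilinear form $(X,Y)\mapsto\la AX,AY\ra$. Forms on $D$ are extended to $TM$ by zero on $D^{\bot}$.

\section{Models and phases}

By a {\it model} we mean a map $\Psi:\R^K\to\R^m$ with the following properties:
\begin{enumerate}
\item[(M1)] $\Psi$ is periodic with respect to a lattice in $\R^K$,
\item[(M2)] $\la d\Psi,d\Psi\ra$ is the Euclidean metric of $\R^K$,
\item[(M3)] $d^2\Psi(y):S^2\R^K\to\R^m$ is injective for every $y$.
\end{enumerate}
Let $m(K)$ be the least $m$ for which a model exists.

\begin{lemma}\label{Lem-model}
We have $m(K)\leq\min\{K(K+1),\frac12(K+2)(K+3)\}$.
\end{lemma}
\begin{proof}
Let $\xi$ run over the $\frac12K(K+1)$ vectors $e_a$ and $e_a+e_b$, $a<b$, where $(e_a)$ is the standard basis. The tensors $\xi\otimes\xi$ form a basis of $S^2\R^K$. Hence the map $y\mapsto(e^{i\la\xi,y\ra})_{\xi}$ satisfies (M1) and (M3). It induces the constant positive definite form $\sum\xi\otimes\xi$, so (M2) holds after a linear change of the variable $y$.

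The second bound follows by applying to a flat torus the theorem of Gromov \cite[3.1.7]{Gr} that every closed Riemannian $K$--manifold has a smooth free isometric immersion into $\R^{(K+2)(K+3)/2}$. Here free means that the first and second partial derivatives are linearly independent at each point.
\end{proof}

We now construct the maps with which a model will be composed. We call them {\it phases}.

\begin{proposition}\label{Prop-phase}
Assume that $D$ is isomorphic to a subbundle of $M\times\R^K$, where $K\geq p+2$. Let $k$ be a metric on $D$. Then for every $\eps>0$ there are a map $\psi:M\to\R^K$ and an $\R^K$--valued $1$--form $A$ such that
\begin{equation}\label{eq:phase}
A|_{D^{\bot}}=0,\qquad \la A,A\ra=k,\qquad |d\psi-A|<\eps.
\end{equation}
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{Lem-twist}
Let $K\geq p+2$ and let $A$ be an $\R^K$--valued $1$--form with kernel $D^{\bot}$. Let $\omega$ be a $1$--form vanishing on $D^{\bot}$ and let $\eps>0$. Then there are an $\R^K$--valued $1$--form $A'$ with kernel $D^{\bot}$ and a map $\varphi:M\to\R^K$ such that
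\begin{equation*}
\la A',A'\ra=\la A,A\ra+\omega^2,\qquad |d\varphi-(A'-A)|<\eps.
\end{equation*}
\end{lemma}
\begin{proof}
Every point lies in a ball on which there is a function $\ell$ with $|d\ell-\omega|<\eps/(2n+2)$. Passing to a refinement, we get a finite open cover $U_1,\ldots,U_s$ of multiplicity at most $n+1$, each $U_a$ being contained in such a ball with a function $\ell_a$. Choose functions $\chi_a$ supported in $U_a$ with $\sum_a\chi_a^2=1$.

Put $A_0=A$ and suppose that $A_{a-1}$, with kernel $D^{\bot}$, has been defined. Its image is a subbundle of $M\times\R^K$ of rank $p\leq K-2$. Thus on $U_a$ there are orthonormal fields $n_1,n_2$ orthogonal to this image. For a number $\mu_a>0$ put
\begin{align*}
A_a&=A_{a-1}+\chi_a\,\omega\otimes\nu_a,\qquad \nu_a=\cos(\mu_a\ell_a)n_1+\sin(\mu_a\ell_a)n_2,\\
\varphi_a&=\mu_a^{-1}\chi_a\big(\sin(\mu_a\ell_a)n_1-\cos(\mu_a\ell_a)n_2\big).
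\end{align*}
Then $\la A_a,A_a\ra=\la A_{a-1},A_{a-1}\ra+\chi_a^2\omega^2$, so the kernel of $A_a$ is again $D^{\bot}$. Since $n_1$ and $n_2$ do not depend on $\mu_a$, we can take $\mu_a$ so large that
\begin{equation*}
|d\varphi_a-(A_a-A_{a-1})|<|\chi_a|\,|d\ell_a-\omega|+\frac{\eps}{2s}.
\end{equation*}
At each point at most $n+1$ of the functions $\chi_a$ are nonzero. Hence $A'=A_s$ and $\varphi=\sum_a\varphi_a$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-phase}]
Compose the orthogonal projection onto $D$ with a small multiple of the embedding of $D$ into $M\times\R^K$. We get a form $A_0$ with kernel $D^{\bot}$ such that $|A_0|<\eps/2$ and $k-\la A_0,A_0\ra$ is positive definite on $D$. Using local orthonormal coframes of this metric and a partition of unity by squares, write
\begin{equation*}
k-\la A_0,A_0\ra=\omega_1^2+\ldots+\omega_l^2,
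\end{equation*}
where the $\omega_j$ are global $1$--forms vanishing on $D^{\bot}$. Starting from $A_0$, apply Lemma \ref{Lem-twist} successively to $\omega_1,\ldots,\omega_l$, each time with error $\eps/(2l)$. Let $A$ be the last form and let $\psi$ be the sum of the maps obtained. Then $\la A,A\ra=k$ and $|d\psi-(A-A_0)|<\eps/2$, which gives \eqref{eq:phase}.
\end{proof}

\section{Corrugation of a distribution}

By the Nash theorem \cite{N2} we may assume that $(M,g)$ is a Riemannian submanifold of some $\R^d$. Let $\pi$ be the nearest point projection onto $M$, defined on a tubular neighborhood. For large $\lambda$ consider the dilated manifold $M_{\lambda}=\lambda M$ and its projection $\pi_{\lambda}(z)=\lambda\pi(z/\lambda)$. Denote by $\nabla$ the Levi--Civita connection of $M_{\lambda}$ and by $\nu_z\subset\R^d$ its normal space at $z$.

The spaces $T_xM$ and $T_{\lambda x}M_{\lambda}$ are the same subspace of $\R^d$. Hence every distribution or tensor field on $M$ defines one on $M_{\lambda}$, which we denote by the same letter. Under this identification the $j$--th covariant derivative is multiplied by $\lambda^{-j}$. We write $O(\lambda^{-1})$ for a field on $M_{\lambda}$ whose $C^j$--norm, for every $j$, is at most $\lambda^{-1}$ times a number independent of $\lambda$. The second fundamental form of $M_{\lambda}$ in $\R^d$ is $O(\lambda^{-1})$, and so is the second fundamental form of $D$ in $M_{\lambda}$,
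\begin{equation*}
b(X,Y)=\tfrac12(\nabla_XY+\nabla_YX)^{\bot},\quad X,Y\in\Gamma(D).
\end{equation*}

For a map $u:M_{\lambda}\to M_{\lambda}\subset\R^d$ put
\begin{equation*}
\mathcal Hu(X,Y)=\nabla^2u(X,Y)+du(b(X,Y)),\quad X,Y\in D,
\end{equation*}
where the Hessian is taken componentwise, and define
\begin{equation*}
\Gamma_u:D_z\oplus S^2D_z\oplus\nu_{u(z)}\to\R^d,\qquad \Gamma_u(X,\sigma,\xi)=du(X)+\mathcal Hu(\sigma)+\xi.
\end{equation*}
We say that $u$ is {\it $\Lambda$--free} if $\|du\|_{C^4}\leq\Lambda$ and $|\Gamma_u\zeta|\geq|\zeta|/\Lambda$ for all $z$ and $\zeta$.

A metric $h$ on $D$ is called {\it long} if $h-g|_D$ is positive definite. The distribution $D$ is called {\it admissible} if for some $K\geq p+2$
\begin{enumerate}
\item[(A1)] $D$ is isomorphic to a subbundle of $M\times\R^K$,
\item[(A2)] $D^{\bot}$ has $m(K)$ sections which are linearly independent at every point.
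\end{enumerate}
Admissibility does not depend on $g$. If $D$ is a trivial bundle, then by Lemma \ref{Lem-model} it suffices that $D^{\bot}$ has $\frac12(p+4)(p+5)$ independent sections.

\begin{proposition}\label{Prop-corr}
Let $D$ be admissible and let $h$ be a long metric. There is a constant $C$ with the following property. For every sufficiently small $\eps>0$ and every $\lambda\geq\lambda(\eps)$ there is a map $u:M_{\lambda}\to M_{\lambda}$ such that
\begin{enumerate}
\item[(C1)] $|u(z)-z|\leq C$ and $|du-1-N|\leq C\eps$, where $1$ is the inclusion of the tangent space into $\R^d$ and $N$ is a field of endomorphisms of $TM_{\lambda}$ with $N^2=0$ and $|N|\leq C$,
\item[(C2)] $\|h-\la du,du\ra|_D\|_{C^3}\leq C\eps$,
\item[(C3)] $u$ is $C$--free.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a model $\Psi:\R^K\to\R^m$, $m=m(K)$. By (A2) there is a field of linear isometric embeddings $E_x:\R^m\to D^{\bot}_x$. Below, $C$ denotes constants depending only on $M\subset\R^d$, $D$, $h$, $E$ and $\Psi$.

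Let $0<\eps<1$ and let $\psi$ and $A$ be given by Proposition \ref{Prop-phase} for $k=h-g|_D$. Put $B=d\psi$. Since $\la A,A\ra=k$, we have $|A|\leq C$ and $|B|\leq C$. The derivatives of $A$ and $B$ on $M$ depend on $\eps$, but on $M_{\lambda}$ they are $O(\lambda^{-1})$, and $\lambda$ will be chosen after $\eps$. Define
\begin{equation*}
y(z)=\lambda\psi(z/\lambda),\qquad v=E\Psi(y),\qquad u(z)=\pi_{\lambda}(z+v(z)).
\end{equation*}
Then $dy=B$, so $v$ and each of its derivatives are bounded independently of $\lambda$. As $v$ is tangent to $M_{\lambda}$, the Taylor formula gives
\begin{equation*}
u=z+v+\int_0^1(1-t)\,d^2\pi_{\lambda}(z+tv)(v,v)\,dt=z+v+O(\lambda^{-1}).
\end{equation*}
Differentiating, we obtain
\begin{align}
du&=1+E\,d\Psi(y)B+O(\lambda^{-1}),\label{eq:du}\\
\nabla^2u&=E\,d^2\Psi(y)(B,B)+O(\lambda^{-1}).\label{eq:ddu}
\end{align}

{\it Proof of} (C1). The first inequality holds because $\Psi$ is bounded. Put $N=E\,d\Psi(y)A$. The image of $E$ lies in $D^{\bot}$, so $AE=0$ and $N^2=0$. The second inequality follows from \eqref{eq:du} and \eqref{eq:phase}.

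{\it Proof of} (C2). The image of $E$ is orthogonal to $D$, and $E\,d\Psi(y)$ is isometric. Hence, on $D$,
\begin{equation*}
h-\la du,du\ra=\la A,A\ra-\la B,B\ra+O(\lambda^{-1}).
\end{equation*}
The form $\la A,A\ra-\la B,B\ra$ has norm at most $C\eps$. It comes from a fixed form on $M$, so its derivative is $O(\lambda^{-1})$.

{\it Proof of} (C3). Differentiate \eqref{eq:du} up to four times. The terms in which all derivatives fall on $d\Psi(y)$ are bounded by $C$ and the other terms are $O(\lambda^{-1})$. Thus $\|du\|_{C^4}\leq C$ for large $\lambda$.

The angle between $\nu_{u(z)}$ and $\nu_z$ tends to zero as $\lambda\to\infty$. Identify these spaces by the orthogonal projection. By \eqref{eq:du} and \eqref{eq:ddu}, for large $\lambda$ the map $\Gamma_u$ differs by at most $C\eps$ from
\begin{equation*}
\Gamma_0(X,\sigma,\xi)=X+\big(NX+E\,d^2\Psi(y)(A^{\otimes2}\sigma)\big)+\xi.
\end{equation*}
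The three summands lie in the mutually orthogonal spaces $D_z$, $D_z^{\bot}$ and $\nu_z$. Therefore, for $\zeta=(X,\sigma,\xi)$,
\begin{equation*}
|X|+|\xi|+|d^2\Psi(y)(A^{\otimes2}\sigma)|\leq C|\Gamma_0\zeta|.
\end{equation*}
By (M1), (M3) and the positivity of $\la A,A\ra=k$ on $D$, the last term on the left is at least $|\sigma|/C$. Hence $|\zeta|\leq C|\Gamma_0\zeta|$, and for small $\eps$ the same holds for $\Gamma_u$ with twice the constant.
\end{proof}

\section{Correction of the induced metric}

We denote by $\|\cdot\|$ the H\"older norm $C^{2,1/2}$ on $M_{\lambda}$ (see the Appendix). For a $1$--form $\theta$ put
\begin{equation*}
\delta\theta(X,Y)=(\nabla_X\theta)Y+(\nabla_Y\theta)X.
\end{equation*}
If $\theta$ vanishes on $D$, then $(\nabla_X\theta)Y=-\theta(\nabla_XY)$ for $X,Y\in\Gamma(D)$, and so
\begin{equation}\label{eq:delta}
\delta\theta=-2\,\theta\circ b\quad\textrm{on $D$}.
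\end{equation}
It is essential in the next result that the constants do not depend on $\lambda$.

\begin{proposition}\label{Prop-pert}
For every $\Lambda$ there are positive numbers $\eta$, $C_1$ and $\lambda_0$ with the following property. Let $\lambda\geq\lambda_0$, let $u:M_{\lambda}\to M_{\lambda}$ be $\Lambda$--free, and let $f$ be a symmetric form on $D$ with $\|f\|\leq\eta$. Then there is a smooth map $w:M_{\lambda}\to\R^d$ such that $\|w\|\leq C_1\|f\|$, the map $u+w$ takes values in $M_{\lambda}$, and
\begin{equation}\label{eq:pert}
\la d(u+w),d(u+w)\ra=\la du,du\ra+f\quad\textrm{on $D$}.
\end{equation}
\end{proposition}
\begin{proof}
{\it Reduction to a fixed point problem}. By Lemma \ref{Lem-Gunther} there are quadratic maps $P$ and $Q$, bounded in the norm $\|\cdot\|$ uniformly in $\lambda$, such that $\la dw,dw\ra=\delta P(w)+Q(w)$. Putting $\theta=\la du,w\ra+P(w)$ we have
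\begin{equation*}
\la d(u+w),d(u+w)\ra-\la du,du\ra=\delta\theta-2\la\nabla^2u,w\ra+Q(w).
\end{equation*}
If $\theta$ vanishes on $D$, then by \eqref{eq:delta} the right hand side restricted to $D$ equals
\begin{equation*}
-2\la\mathcal Hu,w\ra-2P(w)\circ b+Q(w).
\end{equation*}
Thus \eqref{eq:pert} follows from the two equations
\begin{align}
\la du,w\ra&=-P(w)&&\textrm{on $D$},\label{eq:s1}\\
\la\mathcal Hu,w\ra&=\tfrac12(Q(w)-f)-P(w)\circ b&&\textrm{on $S^2D$}.\label{eq:s2}
\end{align}
Let $\Pi$ be the orthogonal projection onto $\nu_{u(z)}$. We add the equation
\begin{equation}\label{eq:s3}
\Pi w=R(w),\qquad\textrm{where}\quad R(w)=\Pi\big(\pi_{\lambda}(u+w)-u\big).
\end{equation}
It says that $\Pi$ annihilates the vector $u+w-\pi_{\lambda}(u+w)$. If $|w|\leq1$, this vector is normal to $M_{\lambda}$ at a point whose distance from $u$ is at most $2$. For large $\lambda$ the projection $\Pi$ is injective on the normal space at such a point. Hence \eqref{eq:s3} implies that $u+w$ takes values in $M_{\lambda}$. Since $\Pi\circ d\pi_{\lambda}(u)=0$, we also have
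\begin{equation}\label{eq:R}
R(w)=\Pi\int_0^1(1-t)\,d^2\pi_{\lambda}(u+tw)(w,w)\,dt.
\end{equation}

The left hand sides of \eqref{eq:s1}--\eqref{eq:s3} are the components of $\Gamma_u^{\ast}w$. Denote the collection of the right hand sides by $G(w)$. It suffices to find a fixed point of
\begin{equation*}
T(w)=\Gamma_u(\Gamma_u^{\ast}\Gamma_u)^{-1}G(w).
\end{equation*}

{\it Existence}. Since $u$ is $\Lambda$--free, the field $\Gamma_u(\Gamma_u^{\ast}\Gamma_u)^{-1}$ is bounded in $C^3$ in terms of $\Lambda$. By Lemma \ref{Lem-Gunther} and \eqref{eq:R}, $T$ is a smooth map from the open unit ball of $C^{2,1/2}$ to $C^{2,1/2}$, and
\begin{equation*}
\|T(0)\|\leq C_2\|f\|,\qquad \|T'(w)\|\leq C_2\|w\|,
\end{equation*}
where $C_2\geq1$ does not depend on $u$, $f$ and $\lambda$. Put $r=1/(2C_2)$ and $\eta=r/(20C_2)$. Then $T$ maps the closed ball of radius $r$ into itself, with Lipschitz constant $\frac12$. It has exactly one fixed point $w$ in this ball, and
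\begin{equation*}
\|w\|\leq2C_2\|f\|\leq r/10.
\end{equation*}

{\it Smoothness}. Fix $z_0\in M_{\lambda}$. Choose a smooth family of diffeomorphisms $\phi_t$ of $M_{\lambda}$, $t\in\R^n$, such that $\phi_0$ is the identity and $t\mapsto\phi_t(z_0)$ is a local diffeomorphism at $0$. Define $T_t$ in the same way as $T$, with the same target manifold, after pulling back the metric of the source, $D$, $u$ and $f$ by $\phi_t$. Then
\begin{equation*}
T_t(v\circ\phi_t)=T(v)\circ\phi_t.
\end{equation*}
The map $(t,v)\mapsto T_t(v)$ is smooth with values in $C^{2,1/2}$. Indeed, it is built from products, composition on the left with $\pi_{\lambda}$, linear differential operators with coefficients depending smoothly on $t$, and the inverses of the operators $1-\Delta$ of the pulled back metrics. By the implicit function theorem there is a smooth family $t\mapsto w_t\in C^{2,1/2}$ of fixed points of $T_t$ with $w_0=w$.

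For small $t$ the map $w_t\circ\phi_t^{-1}$ is a fixed point of $T$ of norm less than $r$, so it equals $w$. Therefore $w(\phi_t(z_0))=w_t(z_0)$ is a smooth function of $t$, that is, $w$ is smooth near $z_0$.
\end{proof}

\section{Nash theorem for distributions}

We say that a diffeomorphism $\Phi$ of $M$ {\it realizes} a metric $h$ on $D$ if
\begin{equation*}
g(\Phi_{\ast}X,\Phi_{\ast}Y)=h(X,Y),\quad X,Y\in D.
\end{equation*}
Denote by $J\Phi>0$ the Jacobian of $\Phi$ with respect to the Riemannian measure.

\begin{theorem}\label{Thm-main}
Let $D$ be an admissible distribution on a closed Riemannian manifold $(M,g)$, let $h$ be a long metric on $D$ and let $\tau>0$. Then there is a smooth isotopy $\Phi_t$, $0\leq t\leq1$, starting at the identity and moving no point farther than $\tau$ from its initial position, such that $\Phi_1$ realizes $h$ and $|J\Phi_1-1|<\tau$.
\end{theorem}
\begin{proof}
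Let $C$ be the constant of Proposition \ref{Prop-corr}, and apply Proposition \ref{Prop-pert} with $\Lambda=C$. Take $\eps$ small, then $\lambda$ large, and let $u$ be given by Proposition \ref{Prop-corr}. We write $C'$ for constants independent of $\eps$ and $\lambda$. By (C2), the form $f=h-\la du,du\ra|_D$ satisfies $\|f\|\leq C'\eps\leq\eta$. We get a smooth map $w$ with $\|w\|\leq C'\eps$ such that $u+w$ maps $M_{\lambda}$ to itself and induces $h$ on $D$. Hence
\begin{equation*}
\Phi(x)=\lambda^{-1}(u+w)(\lambda x)
\end{equation*}
is a smooth map of $M$ to itself which induces $h$ on $D$. By (C1),
\begin{equation*}
|\Phi(x)-x|\leq C'/\lambda,\qquad |d\Phi_x-1-N_{\lambda x}|\leq C'\eps.
\end{equation*}

Put $\Phi_t(x)=\pi\big(x+t(\Phi(x)-x)\big)$, so that $\Phi_0$ is the identity and $\Phi_1=\Phi$. The differential of $\pi$ at the point appearing here differs from the orthogonal projection onto $T_xM$ by at most $C'/\lambda$. Thus, for large $\lambda$,
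\begin{equation*}
|d\Phi_t-(1+tN)|\leq C'\eps.
\end{equation*}
Since $N^2=0$, the endomorphism $1+tN$ has determinant one, and its inverse $1-tN$ is bounded independently of $\eps$ and $\lambda$. So for small $\eps$ each $\Phi_t$ is a local diffeomorphism whose Jacobian differs from one by less than $\tau$. A local diffeomorphism of a closed manifold is a covering. As $\Phi_t$ is homotopic to the identity, it induces an isomorphism of fundamental groups, so this covering has one sheet. Finally, $\Phi_t$ moves points by at most $C'/\lambda$.
\end{proof}

\begin{rmk}
Every metric on $D$ becomes long after multiplication by a large constant. Hence, up to scale, all leafwise metrics of an admissible foliation, and all sub--Riemannian structures on an admissible distribution, are realized.
\end{rmk}

\section{Consequences and special cases}

In this section $D$ is tangent to a foliation $\F$. We denote by $\Scal_{\F}$ the scalar curvature of the leaves in the induced metric, and by $\Scal_h$ their scalar curvature in a leafwise metric $h$. If $\Phi$ realizes $h$, then
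\begin{equation}\label{eq:scal}
\Scal_{\Phi(\F)}\circ\Phi=\Scal_h.
\end{equation}

\subsection{Total extrinsic curvatures}

Let $M$ have constant curvature $\kappa$ and let $A_1,\ldots,A_q$ be the shape operators of $\F$ with respect to an orthonormal normal frame. For even $r$, the mean curvature $S_r$ is a linear combination of the coefficients of degree $r$ of the Newton polynomial $\det(1+\sum_{\alpha}t_{\alpha}A_{\alpha})$, see \cite[Section 2]{AKN}. By the Gauss equation it is a universal polynomial in $\kappa$ and the curvature tensor of the leaves. In particular,
\begin{equation}\label{eq:S2}
2S_2=\sum_{\alpha}\big((\tr A_{\alpha})^2-\tr A_{\alpha}^2\big)=\Scal_{\F}-p(p-1)\kappa.
\end{equation}
So, for an admissible foliation, the functions $S_2,S_4,\ldots$ computed from any long metric are, up to the diffeomorphism of Theorem \ref{Thm-main}, the mean curvatures of an isotopic foliation. The next result should be compared with \eqref{eq:BLR}.

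\begin{cor}\label{Cor-total}
Let $\F$ be an admissible foliation of dimension $p\geq2$ of a closed space form. Then the numbers $\int_MS_2$, taken over the foliations isotopic to $\F$, form a dense subset of $\R$.
\end{cor}
\begin{proof}
Put $I(h)=\int_M\Scal_h$, the integral being taken with respect to the measure of $g$. By \eqref{eq:scal}, \eqref{eq:S2} and the estimate of the Jacobian in Theorem \ref{Thm-main}, it suffices to show that $I$ takes every real value on long metrics. These form a convex set, so we only need to show that $I$ is unbounded from above and from below.

Let $x_1,\ldots,x_p$ be the leaf coordinates of a foliated chart and let $U$ be a nonempty open set with compact closure in this chart. Choose $c$ so large that $e^{-4}c^2\sum dx_i^2>g|_D$ on the closure of $U$, and take a long metric equal to $c^2\sum dx_i^2$ on $U$. Let $0\leq\chi\leq1$ be a nonzero function supported in $U$ and put $\varphi=\chi\sin\mu x_1$. For $a\in\{0,-2\}$ replace the metric on $U$ by
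\begin{equation*}
h=c^2\big(e^{2a\varphi}dx_1^2+e^{2\varphi}dx_2^2+dx_3^2+\ldots+dx_p^2\big).
\end{equation*}
The resulting metric is long. As $\mu\to\infty$, we have on $U$
\begin{equation*}
\Scal_h=-2c^{-2}e^{-2a\varphi}\big(\partial_1^2\varphi+(1-a)(\partial_1\varphi)^2\big)+O(\mu).
\end{equation*}
Integration by parts gives
\begin{equation*}
I(h)=-2c^{-2}(1+a)\int_Ue^{-2a\varphi}(\partial_1\varphi)^2+O(\mu).
\end{equation*}
The integral grows like $\mu^2$. Thus $I(h)\to-\infty$ for $a=0$ and $I(h)\to+\infty$ for $a=-2$.
\end{proof}

\subsection{Scalar curvature of the leaves}

For $p\geq3$ the scalar curvature can be controlled pointwise, and the ambient metric may be arbitrary.

\begin{cor}\label{Cor-scal}
Let $\F$ be an admissible foliation of dimension $p\geq3$ of a closed Riemannian manifold. For every function $f<\Scal_{\F}$ and every $\tau>0$ there is a foliation $\F'$ isotopic to $\F$ such that $|\Scal_{\F'}-f|<\tau$.
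\end{cor}

We need a leafwise version of a fact known for Riemannian manifolds from the work of Lohkamp \cite{Lo}. For an approach to that fact by corrugations see \cite{ART}.

\begin{lemma}\label{Lem-scal}
Let $p\geq3$, let $h$ be a leafwise metric and let $a$ be a function with compact support in a foliated chart diffeomorphic to a ball. There are leafwise metrics $h_{\mu}$ such that $h_{\mu}\to h$ and $\Scal_{h_{\mu}}\to\Scal_h-a^2$ uniformly as $\mu\to\infty$.
\end{lemma}
\begin{proof}
All norms and traces refer to $h$. Let $\ell$ be the restriction of $dx_1$ to $D$. Since $p-1\geq2$, there are orthonormal traceless symmetric forms $k_1,k_2$ on $D$, defined over the chart, which annihilate the vector $\ell^{\sharp}$ dual to $\ell$. Put $k(\vartheta)=k_1\cos\vartheta+k_2\sin\vartheta$, $c=2a/|\ell|$ and
\begin{equation*}
h_{\mu}=h+\mu^{-1}c\,k(\mu x_1)+\mu^{-2}\beta(\mu x_1)\,h,
\end{equation*}
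where $\beta(\vartheta)=\beta_1\cos\vartheta+\beta_2\sin\vartheta$ and the functions $\beta_1,\beta_2$ are to be chosen. A prime will denote the derivative in $\vartheta$.

In coordinates the scalar curvature is the sum of $h^{ik}h^{jl}(\partial_i\partial_jh_{kl}-\partial_i\partial_kh_{jl})$ and an expression quadratic in the first derivatives. Hence the coefficient of $\mu$ in $\Scal_{h_{\mu}}$ is $c\,(k''(\ell^{\sharp},\ell^{\sharp})-|\ell|^2\tr k'')=0$, and
\begin{equation*}
\Scal_{h_{\mu}}=\Scal_h+\rho-(p-1)|\ell|^2\beta''+c^2|\ell|^2\big(\la k,k''\ra+\tfrac34|k'|^2\big)+o(1).
\end{equation*}
Here $\rho$ collects the terms of order zero which are linear in $ck$. It is a combination of $\cos\vartheta$ and $\sin\vartheta$ with coefficients supported in the support of $a$. The term quadratic in $ck$ contains no derivatives of $h$, $c$, $k_1$, $k_2$. It can therefore be read off from the formula
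\begin{equation*}
\Scal=-\tr(\gamma^{-1}\ddot\gamma)+\tfrac34\tr\big((\gamma^{-1}\dot\gamma)^2\big)-\tfrac14\big(\tr\gamma^{-1}\dot\gamma\big)^2
\end{equation*}
for a metric $ds^2+\gamma(s)$, where the forms $\gamma(s)$ have constant coefficients. As $k''=-k$ and $|k|=|k'|=1$, this term equals $-a^2$. The choice $\beta=-\rho/((p-1)|\ell|^2)$ cancels $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-scal}]
For $c>1$ close to one, the long metric $h_0=c\,g|_D$ satisfies $\Scal_{h_0}>f$. Write $\Scal_{h_0}-f$ as a finite sum of squares of functions supported in foliated charts, and apply Lemma \ref{Lem-scal} to them successively. We get a long metric $h$ with $|\Scal_h-f|<\tau/2$. Realize it by a diffeomorphism $\Phi$ so close to the identity that $|f\circ\Phi-f|<\tau/2$, and use \eqref{eq:scal}.
\end{proof}

\subsection{Parallelizable manifolds, group actions and spheres}

By a theorem of Thurston \cite{Th}, a plane field of codimension at least two with trivial normal bundle is homotopic to the tangent field of a smooth foliation. Hence a parallelizable manifold has, in each codimension $q\geq2$, a foliation with trivial tangent and normal bundles. Corollary \ref{Cor-scal} gives the following.

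\begin{cor}
Let $p\geq3$. Every closed parallelizable Riemannian manifold of dimension at least $p+\frac12(p+4)(p+5)$ has a smooth $p$--dimensional foliation whose leaves have negative scalar curvature in the induced metric.
\end{cor}

Suppose next that $\F$ consists of the orbits of a locally free action of a connected Lie group $G$. Then $D$ is trivialized by the Lie algebra. An inner product on the Lie algebra defines a leafwise metric, in which each leaf is locally isometric to $G$ with the corresponding invariant metric. If $D^{\bot}$ has $m(p+2)$ independent sections, all sufficiently large metrics of this kind are realized, whatever $g$ is. For example, the leaves can be made flat when $G=\R^p$, and of constant negative curvature when $G$ is the group of orientation preserving affine maps of the line. For the Hopf fibration we obtain

\begin{cor}\label{Cor-sphere}
For infinitely many $n$ the unit sphere $\mathbb S^n$ has the following properties.
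\begin{enumerate}
\item For every $R>1$ it has a smooth fibration whose fibers are isometric to the round $3$--sphere of radius $R$.
\item For every $c<0$ it has a smooth fibration by $3$--spheres with $S_2\equiv c$.
\end{enumerate}
All these fibrations are isotopic to the Hopf fibration.
\end{cor}
\begin{proof}
By a theorem of James \cite{J}, for every $l$ there are infinitely many $N$ such that the fibration $Sp(N)/Sp(N-l)\to\mathbb S^{4N-1}$ has a section. Take $l=8$. The section assigns to $x$ seven vectors which form with $x$ a quaternionic orthonormal system. Multiplying them by $1,i,j,k$ we get $28\geq m(5)$ independent sections of the normal bundle of the Hopf fibration by $3$--spheres. So this fibration is admissible.

Every inner product ${\rm diag}(a,a,a')$ on the imaginary quaternions with $a,a'>1$ defines a long metric. For $a=a'=R^2$ we get (1). In general the scalar curvature of this metric is $8/a-2a'/a^2$, which takes every value smaller than $6$. Thus (2) follows from \eqref{eq:S2}.
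\end{proof}

\subsection{Necessity of the assumptions}

Consider the fibration of a flat torus $T^p\times T^q$ by the tori $T^p$. If $p+q<\frac12p(p+1)$, a generic smooth metric on $T^p$ has no local smooth isometric immersion into $\R^{p+q}$, see \cite{GR}. Hence the conclusion of Theorem \ref{Thm-main} requires $q\geq\frac12p(p-1)$, while we have proved it for $q\geq\frac12(p+4)(p+5)$. The ratio of these two bounds tends to one.

In contrast to the case of a single submanifold, large codimension is not sufficient.

\begin{theorem}\label{Thm-obstruction}
Let $p\geq2$ and let $q\geq2$ be even. Let $M=T^p\times\mathbb S^q$ be the Riemannian product of a flat torus and the unit sphere, foliated by the tori. There is a long metric on $D$ which is not realized by any smooth diffeomorphism of $M$.
\end{theorem}
\begin{proof}
Enlarge the flat metric of $T^p$ and make a $C^0$--small conformal change near a point $x_0$. In this way we get a metric $h$ on $T^p$, larger than the original one, with $\Scal_h(x_0)>p(p-1)$. Use this metric on every leaf and suppose that $\Phi$ realizes it.

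Let $H$ be the trace of the second fundamental form of the leaves of $\Phi(\F)$. The sectional curvatures of $M$ are at most one, so the Gauss equation gives
\begin{equation*}
|H|^2\geq\Scal_{\Phi(\F)}-p(p-1).
\end{equation*}
By \eqref{eq:scal}, $H$ has no zeros on $\Phi(\{x_0\}\times\mathbb S^q)$. The differential of $\Phi$ identifies the normal bundle of $\Phi(\F)$ over this sphere with the restriction of $TM/D$ to $\{x_0\}\times\mathbb S^q$, that is, with $T\mathbb S^q$. We obtain a nowhere vanishing vector field on an even--dimensional sphere, which is impossible.
\end{proof}

\section{Appendix -- Estimates on dilated manifolds}

Let $\lambda$ be so large that the injectivity radius of $M_{\lambda}$ exceeds $2$. H\"older norms of tensor fields are defined by means of parallel transport along geodesics of length at most one. Let $\Delta=\tr\nabla^2$ and $L=1-\Delta$.

\begin{lemma}\label{Lem-Schauder}
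On tensor fields of any fixed type, $L:C^{2,1/2}\to C^{0,1/2}$ is an isomorphism, and the norm of its inverse is bounded independently of $\lambda$.
\end{lemma}
\begin{proof}
The operator $L$ is elliptic, self--adjoint and positive, hence invertible. At a maximum point of $|S|^2$ we have
\begin{equation*}
0\geq\tfrac12\Delta|S|^2\geq\la\Delta S,S\ra=|S|^2-\la LS,S\ra,
\end{equation*}
so $\sup|S|\leq\sup|LS|$. In normal coordinates on balls of radius $2$ the operator $L$ has a scalar, uniformly elliptic principal part, and its coefficients are bounded in every $C^j$ uniformly in $\lambda$. The interior Schauder estimates complete the proof.
\end{proof}

The next lemma is the form of the identity of G\"unther \cite{Gu} which we need. Its point is that neither $P$ nor $Q$ loses derivatives.

\begin{lemma}\label{Lem-Gunther}
There are quadratic maps $P$ and $Q$ from $C^{2,1/2}(M_{\lambda},\R^d)$ to the $1$--forms and to the symmetric bilinear forms of class $C^{2,1/2}$, respectively, such that
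\begin{equation}\label{eq:Gunther}
\la dw,dw\ra=\delta P(w)+Q(w)
\end{equation}
and $\|P(w)\|+\|Q(w)\|\leq C\|w\|^2$, where $C$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Put $P=-L^{-1}\la\Delta w,dw\ra$. By Lemma \ref{Lem-Schauder}, $\|P\|\leq C\|w\|^2$. Assume first that $w$ is smooth. Denote covariant derivatives in an orthonormal frame by subscripts and sum over repeated indices. Since $\Delta(w_a)=(\Delta w)_a+{\rm Ric}_{ac}w_c$, we have
\begin{align*}
(L\la dw,dw\ra)_{ab}&=\la w_a,w_b\ra-2\la w_{ac},w_{bc}\ra-\la(\Delta w)_a,w_b\ra-\la w_a,(\Delta w)_b\ra\\
&\quad-{\rm Ric}_{ac}\la w_c,w_b\ra-{\rm Ric}_{bc}\la w_a,w_c\ra,\\
(\delta LP)_{ab}&=-\la(\Delta w)_a,w_b\ra-\la w_a,(\Delta w)_b\ra-2\la\Delta w,w_{ab}\ra.
\end{align*}
The third derivatives cancel in the difference. Therefore $L(\la dw,dw\ra-\delta P)=Z$, where
\begin{align*}
Z_{ab}&=\la w_a,w_b\ra-2\la w_{ac},w_{bc}\ra+2\la\Delta w,w_{ab}\ra\\
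&\quad-{\rm Ric}_{ac}\la w_c,w_b\ra-{\rm Ric}_{bc}\la w_a,w_c\ra+\big((\delta L-L\delta)P\big)_{ab}.
\end{align*}
By the Ricci identities, $\delta L-L\delta$ is a first order operator whose coefficients are linear in the curvature tensor and its derivative. Thus $Z$ is defined for every $w\in C^{2,1/2}$, and its $C^{0,1/2}$--norm is at most $C\|w\|^2$. Put $Q=L^{-1}Z$. The estimate follows from Lemma \ref{Lem-Schauder}. Equality \eqref{eq:Gunther} holds for smooth $w$, and it extends to all $w\in C^{2,1/2}$ by approximation in the norm $C^{2,1/4}$.
\end{proof}

\end{document}
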